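# Simultaneous and Typical $F$-Irregularity of Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $F$-degree of a vertex counts the copies of $F$ through it, and a graph is $F$-irregular when no two of its $F$-degrees agree. Dovzhenok and Filuta proved that each connected $F$ of order at least three admits infinitely many $F$-irregular graphs. We strengthen this in two ways.

First, for every $k$ and all large $n$, a single graph of order $n$ is $F$-irregular for all $F$ with at most $k$ vertices and at least two edges. The same graph is irregular for induced and rooted counts, which proves the Strong Conjecture for induced subgraphs. This follows from an exact criterion: finitely many linear combinations of rooted homomorphism counts can be made injective together, unless one of them depends on the vertex only through its degree.

Second, we determine when almost all graphs are $F$-irregular. For $F$ without isolated vertices, the only exceptions are $K_2$, $P_3$, $K_3$ and $2K_2$.

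## 1. Introduction

### 1.1. The Strong Conjecture and Its Extensions

Given graphs $F$ and $G$, let $F\mathrm{deg}_G v$ count the copies of $F$ in $G$ that contain the vertex $v$. If these numbers are all different, $G$ is *$F$-irregular*. Counting only induced copies gives the notion of an *$[F]$-irregular* graph. Chartrand, Holbert, Oellermann and Swart [1] conjectured that a non-trivial $F$-irregular graph exists whenever $F$ is connected and $|F|\ge3$. Two stronger statements were proposed later.

**Conjecture 1** (The Strong Conjecture [2]). *Each connected $F$ with $|F|\ge3$ admits infinitely many $F$-irregular graphs.*

**Conjecture 2** (The induced version [7]). *Each connected $F$ with $|F|\ge3$ admits infinitely many $[F]$-irregular graphs.*

Conjecture 1 was proved by Dovzhenok and Filuta [3], with a construction that depends on $F$. We go beyond it in three theorems.

- The **Universal Theorem** (Section 2) shows that dependence on the degree alone is the only obstruction to irregularity. This holds for any finite family of vertex statistics at once, in every large order.
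- The **Pattern Theorem** (Section 3) applies this to ordinary, induced and rooted copies. In particular, it proves Conjecture 2.
- The **Random Theorem** (Section 4) decides, for every $F$, whether almost all graphs are $F$-irregular. For connected $F$ this happens exactly when $|F|\ge4$.

### 1.2. Earlier Results and Sources of Ideas

Besides [3], the closest results are the following:

- Schreib [4] independently constructed infinitely many $F$-irregular graphs for every connected non-complete $F$;
- Dovzhenok [5] did so for every disconnected $F$ with at least two edges;
- Zhang [6] obtained $r$-regular $F$-irregular graphs for every connected non-star $F$ and all large $r$ (our graphs are not regular, so that theorem is not contained in ours);
- induced paths were treated in [7], and rooted together with ordinary paths in [8]; see also the hyper-irregular graphs of [9].

To our knowledge, neither arbitrary finite families of patterns nor random host graphs have been settled before.

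Several ideas below come from other work. We compare two vertices by deleting edges until they become symmetric, as in [3]. Homomorphism expansions and encodings with a dominant highest digit appear in [6]. Our code is the standard one giving $k$-wise independence [13], and the absence of cancellation in homomorphism expansions was exploited in [14]. In Section 4, the random chain and the passage between scales follow the approach of Fox, Kwan and Sauermann [15] to global subgraph counts (see also [17]). Random pairings were combined with the inequality of [12] by Kwan, Sudakov and Tran [16].

### 1.3. Technical Notes and Notation

Graphs are finite and simple. We write $|F|$, $e(F)$ and $\delta(F)$ for order, size and minimum degree, and $[q]=\{1,\dots,q\}$. For a partition $\pi$ of $V(F)$, put
$$\mu(\pi)=\prod_{X\in\pi}(-1)^{|X|-1}(|X|-1)!.$$
This is the Möbius function of the partition lattice [10], and its sign is $(-1)^{|F|-|\pi|}$. The quotient $F/\pi$ is obtained by identifying the vertices in each part.

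An event is *negligible* if its probability is $n^{-\omega(1)}$. We use two published inequalities.

**(A)** [11, Theorem 10.24] If $P$ is a polynomial of degree at most $d$ in independent Bernoulli($p$) variables, then
$$\mathbb P\big(|P-\mathbb EP|>t\sqrt{\operatorname{Var}P}\big)\le C\exp(-ct^{2/d}),$$
where $C,c>0$ depend only on $d$ and $p$.

**(B)** [12, Theorem 1.6] Fix $d$, and let $P$ be a multilinear polynomial of degree $d$ in independent uniform $\pm1$ variables. If $P$ has $r$ nonzero monomials of degree $d$ on pairwise disjoint sets of variables, then $\mathbb P(P=0)\le r^{-1/2+o(1)}$.

All lemmas are proved in the Appendix.

## 2. The Universal Theorem

Let $H$ be a graph with a root $r$, not necessarily connected. Denote by $\hom(H,v)$ the number of homomorphisms $H\to G$ sending $r$ to $v$. A *statistic* is a finite sum
$$f(v)=\sum_H c_H\hom(H,v)$$
over pairwise non-isomorphic rooted graphs, its *terms*, with nonzero real coefficients.

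Call $H$ *star-like* if it has no path $r,h,h'$ on three distinct vertices. In that case
$$\hom(H,v)=(\deg v)^{\deg_H r}\hom(H',G),\tag{1}$$
where $H'$ is the union of the components not containing $r$. Call $f$ *degenerate* if all its terms are star-like.

Fix a finite family $\mathcal F$ of non-degenerate statistics, whose terms have at most $k$ vertices. For $f\in\mathcal F$, let $\lambda$ be the largest number of non-root vertices in a term with non-isolated root. Let $\kappa$ be the largest such number in a term that is not star-like.

### 2.1. The graph $B$

Fix a graph $B$ on $[q]\cup\{0^*,1^*,\dots,q^*\}$ with the following *extension property*. For all disjoint $X,Y\subseteq V(B)$ with $|X\cup Y|\le k+2$, some vertex of $[q]\setminus(X\cup Y)$ is adjacent to all of $X$ and to none of $Y$. For large $q$, a uniformly random graph has this property by the union bound.

Let $\omega$ be the adjacency matrix of $B$, except that $\omega(a,a^*)=\omega(a^*,a)=1/2$ for $a\in[q]$. Put $R_a=\{i\in[q]:\omega(a^*,i)=0\}$.

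Suppose some vertices of a graph $H$ are pinned to vertices of $B$. Define
$$t(H;\text{pins})=\sum_\varphi\ \prod_{g\text{ unpinned}}x_{\varphi(g)}\prod_{(g,g')\in E(H)}\omega(\varphi(g),\varphi(g')),$$
where $\varphi$ extends the pins and sends the unpinned vertices into $[q]$. For $f\in\mathcal F$, consider the following polynomials in $x_1,\dots,x_q,y_1,\dots,y_q$:
$$P_a=\sum_Hc_H\,t(H;r\mapsto a^*),$$
$$Q_a=\sum_Hc_H\sum_{h\sim r}\sum_{i\in R_a}y_i\,t\big(H-(r,h);\,r\mapsto a^*,h\mapsto i\big),$$
$$T_a=\sum_Hc_H\sum_{\text{paths }r,h,h'}\ \sum_{i\in R_a}y_i\,t\big(H-(r,h)-(h,h');\,r\mapsto a,h\mapsto a^*,h'\mapsto i\big).$$
In $P_a$ and $Q_a$ we have $0\le a\le q$, and $H$ runs over the terms with non-isolated root and $\lambda$ other vertices. In $T_a$ we have $a\in[q]$, and $H$ runs over the terms that are not star-like and have $\kappa$ non-root vertices.

**Lemma 2.1.** *The polynomials $T_a$, $Q_a$ and $P_a-P_b$ ($a\ne b$) are nonzero.*

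Fix positive integers $x_i,y_i$ at which none of these polynomials vanishes, for any $f\in\mathcal F$.

### 2.2. The graph $G_n$

Let $n$ be large and $J=\lceil1.01\log_2n\rceil$.

**Lemma 2.2.** *There is a subspace $C\subseteq\mathbb F_2^J$ of size $K$, with $J\le K\le2J^k$, such that any $k$ coordinates are jointly uniform on each coset of $C$.*

Put $L=\lceil n^{0.9}\rceil$, and for $j\in[J]$ put
$$m_j=\lceil2.1^{j/4}\rceil,\qquad u_j=\lceil2.1^jK/m_j\rceil.$$
Since $2.1^J=O(n^{1.09})$ and $K\to\infty$, we have, uniformly in $j$,
$$m_j=O(n^{0.28}),\qquad m_j^2\le u_j=O(n^{0.83}),\qquad m_ju_j=(1+o(1))\,2.1^jK.\tag{2}$$

The graph $G_n$ has two kinds of vertices.

*Special vertices.* For $a\in[q]$, $j\in[J]$ and $\varepsilon\in\{0,1\}$, take a *block* $Z_{a,j}^\varepsilon$ of $m_j$ vertices. Give its $i$-th vertex the *length* $\ell=jL+\varepsilon u_j+im_j$. Let $Z_a$ be the union of the blocks with first index $a$. By (2), the lengths of two vertices of $Z_a$ differ by at least the size of either of their blocks.

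*Ordinary vertices.* For $i\in[q]$, take a class $V_i$ consisting of $x_iN$ ordered *groups* of $K$ vertices each. Here $N$ is as large as possible subject to using at most $n$ vertices in total. Put $M=KN$, so $M=\Theta(n)$.

The $O(K)$ vertices still missing form one more set $Z_0$ of special vertices, with lengths $1,2,\dots,|Z_0|$.

Assign to each group a coset of $C$, and label the vertices of the group bijectively by the elements of that coset. The edges are as follows:

1) $V_i$ is completely joined to $V_{i'}$ if $(i,i')\in E(B)$;

2) $Z_a$ is completely joined to $V_i$ if $\omega(a^*,i)=1$;

3) for $i\in R_a$, each $z\in Z_a$ is joined to all vertices of the first $y_i\ell(z)$ groups of $V_i$;

4) a vertex of $V_a$ with label $\tau$ is joined to all vertices of $Z_{a,j}^{\tau_j}$, for each $j\in[J]$.

Let $W$ consist of the special vertices and the vertices of all groups used in rule 3. Then $|W|=O(KJL)=o(n)$.

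The key property is that a vertex cannot detect the cosets chosen for other groups.

**Lemma 2.3.** *Let $|H|\le k$. At a special vertex, $\hom(H,\cdot)$ does not depend on the assignment of cosets. At an ordinary vertex, it depends only on the group and the label of that vertex.*

We may therefore write $f(z)$ for a special vertex $z$, and $f(g,\tau)$ for any group $g$ and any $\tau\in\mathbb F_2^J$, before the cosets are chosen.

**Lemma 2.4.** *For large $n$, each $f\in\mathcal F$ takes pairwise distinct values on the special vertices.*

**Lemma 2.5.** *For large $n$, each $f\in\mathcal F$ and each group $g$, the map $\tau\mapsto f(g,\tau)$ is injective on $\mathbb F_2^J$.*

### 2.3. The Universal Theorem

**Universal Theorem.** *Let $\mathcal F$ be a finite family of statistics. If no member is degenerate, then for every sufficiently large $n$ there is a graph of order $n$ and diameter 2 on which every $f\in\mathcal F$ is injective. A degenerate statistic is injective on no graph with at least two vertices.*

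**Proof of the Universal Theorem.** Every graph with at least two vertices has two vertices of equal degree, so the second assertion follows from (1).

For the first, choose the cosets in $G_n$ one group at a time. By Lemma 2.3, the values at the special vertices and in the groups already treated are final. For the next group, each of these fewer than $n$ vertices and each $f\in\mathcal F$ forbid at most one label, by Lemma 2.5. Hence at most $|\mathcal F|n$ cosets are forbidden. The number of cosets is
$$2^J/K\ge n^{1.01}/(2J^k)>|\mathcal F|n,$$
so an allowed coset exists.

Values within one group differ by Lemma 2.5, and values at special vertices differ by Lemma 2.4. Finally, $G_n$ is not complete, and by the extension property any two of its vertices are completely joined to a common class $V_i$. □

## 3. The Pattern Theorem

For $r\in V(F)$, let $\operatorname{inj}(F,r;v)$ count the injective homomorphisms $F\to G$ sending $r$ to $v$. Up to a constant factor, this is the *rooted degree* of $v$: the number of copies of $F$ in which $v$ plays the role of $r$.

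**Pattern Theorem.** *For every $k$ and all sufficiently large $n$, there is a graph of order $n$ and diameter 2 which, for all $F$ with $|F|\le k$ simultaneously,*

1) *is $F$-irregular if $e(F)\ge2$;*

2) *is $[F]$-irregular if $|F|\ge3$;*

3) *has pairwise distinct rooted degrees for $(F,r)$ if $F$ is connected and is not a star with centre $r$.*

These conditions are sharp. If $e(F)\le1$ in 1), $|F|\le2$ in 2), or $F$ is a star with centre $r$ in 3), then vertices of equal degree have equal counts.

**Proof of the Pattern Theorem.** By the Universal Theorem, it suffices to show that all these counts are non-degenerate statistics. Möbius inversion gives
$$\operatorname{inj}(F,r;v)=\sum_\pi\mu(\pi)\hom(F/\pi,v),\tag{3}$$
where $\pi$ runs over partitions into independent sets and parallel edges are merged. In case 3), the term $(F,r)$ itself is not star-like.

In case 1), $F\mathrm{deg}_Gv=|\operatorname{Aut}F|^{-1}\sum_r\operatorname{inj}(F,r;v)$. All contributions to a term $H$ have sign $(-1)^{|F|-|H|}$, so nothing cancels. Either $F$ has two adjacent edges, or we obtain two by identifying ends of two disjoint edges. Rooting at an end of the resulting path gives a term that is not star-like.

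In case 2), the number of induced copies through $v$ is
$$|\operatorname{Aut}F|^{-1}\sum_r\sum_{F'}(-1)^{e(F')-e(F)}\operatorname{inj}(F',r;v),$$
where $F'$ runs over the supergraphs of $F$ on $V(F)$. By (3), the rooted complete graph on $|F|\ge3$ vertices has coefficient $\pm|F|/|\operatorname{Aut}F|\ne0$. It is not star-like. □

## 4. The Random Theorem

Fix $p\in(0,1)$ and let $G=G(n,p)$. Write $\xi_e$ for the indicator that the pair $e$ is an edge.

### 4.1. The difference of two $F$-degrees

Let $F$ have $k$ vertices, none of them isolated, and suppose that
$$d=e(F)-\delta(F)\ge2.$$
Fix two vertices $u,v$, and let $S,T$ be their neighbourhoods in $V'=V(G)\setminus\{u,v\}$. Put $D=F\mathrm{deg}_Gu-F\mathrm{deg}_Gv$. Copies containing both vertices cancel. Hence, given $S$ and $T$, the difference $D$ is a multilinear polynomial of degree at most $d$ in the variables $\xi_e$ with $e\subseteq V'$.

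Fix $\eta\in(0,1/10)$ and put $\beta=n^\eta$. Call $(S,T)$ *balanced* if:

- $|S|$ and $|T|$ are within $n^{2/3}$ of $pn$ and differ by at most $\beta$;
- $|S\setminus T|$ and $|T\setminus S|$ are at least $p(1-p)n/2$.

**Lemma 4.1.** *The pair $(S,T)$ is balanced with probability $O(\beta n^{-1/2})$. The event that $D=0$ and $(S,T)$ is not balanced is negligible.*

Now condition on a balanced pair, and write $\mathbb P'$ for the conditional probability. By symmetry, assume $|S|\le|T|$. Put $A=S\setminus T$. Let $s=k-2$ if $F$ is a matching, and $s=k-1$ otherwise.

**Lemma 4.2.** *If $R\ge n^{s-2}$, then $\mathbb P'(|D|\le R)=O(Rn^{1-s})$.*

These two lemmas give only about $n^{-3/2}$, whereas a union bound needs $o(n^{-2})$. The missing factor comes from the monomials of top degree.

Let $Y$ be a graph with $d$ edges and no isolated vertices, placed inside $A$. Let $w(Y)$ be the coefficient of $\prod_{e\in E(Y)}\xi_e$ in $D$. It depends only on the isomorphism type of $Y$. For $I\subseteq E(Y)$, form $Y^I$ by replacing each edge of $I$ with a new $K_2$-component and deleting isolated vertices.

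**Lemma 4.3.** *There is a graph $\Gamma$ with $d$ edges and no isolated vertices such that*
$$\sum_{I\subseteq E(\Gamma)}(-1)^{|I|}w(\Gamma^I)\ne0.$$

**Lemma 4.4.** $\mathbb P'(D=0)\le n^{-2/3+o(1)}\,\mathbb P'(|D|\le\beta^4n^{s-2})+n^{-\omega(1)}$.

### 4.2. The exceptional patterns

Let $g_1(u)$ be the number of triangles containing $u$, and let $g_2(u)$ be the sum of the degrees of the neighbours of $u$.

**Lemma 4.5.** *Let $g\in\{g_1,g_2\}$. With probability tending to 1, there are vertices $u\ne v$ with $\deg u=\deg v$ and $g(u)=g(v)$.*

### 4.3. The Random Theorem

**Random Theorem.** *Fix $p\in(0,1)$ and a graph $F$ with at least one edge. Let $F_0$ be $F$ without its isolated vertices.*

1) *If $F_0\in\{K_2,P_3,K_3,2K_2\}$, then $G(n,p)$ is $F$-irregular with probability $o(1)$.*

2) *Otherwise, $G(n,p)$ is $F$-irregular with probability at least $1-n^{-1/6+o(1)}$.*

**Proof of the Random Theorem.** Suppose $F$ has $j\ge1$ isolated vertices. As observed in [5], $F\mathrm{deg}_Gv$ equals $\binom{n-|F_0|-1}{j}F_0\mathrm{deg}_Gv$ plus a number independent of $v$. We may thus assume $F=F_0$.

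The $K_2$-, $K_3$-, $P_3$- and $2K_2$-degrees of $u$ are, respectively,
$$\deg u,\qquad g_1(u),\qquad\binom{\deg u}{2}+g_2(u)-\deg u,\qquad(e(G)-\deg u+1)\deg u-g_2(u).$$
So 1) follows from Lemma 4.5.

Every other $F$ has $d\ge2$. Indeed, $|F|\ge4$, and if $d\le1$, then deleting a vertex of minimum degree leaves an isolated vertex. This forces $\delta(F)=1$ and $e(F)\le2$, so $F=2K_2$.

Lemmas 4.1, 4.2 and 4.4 now give
$$\mathbb P(D=0)\le\beta n^{-1/2}\cdot\beta^4n^{-1}\cdot n^{-2/3+o(1)}=n^{-13/6+5\eta+o(1)}.$$
Sum over the pairs $u,v$. Since $\eta$ is arbitrarily small, 2) follows. □

## 5. Conclusion

We have determined which finite families of statistics admit a common irregular graph, and which patterns $F$ make almost every graph $F$-irregular. We have not estimated the least order at which the Pattern Theorem holds. It also remains to find analogues of the Universal Theorem for regular graphs and of the Random Theorem for induced copies.

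## Appendix

**Proof of Lemma 2.1.** Among the graphs occurring in $T_a$, take $H$ with the fewest edges. Choose a path $r,h,h'$ in it, and put $H^\circ=H-(r,h)-(h,h')$. Set $\psi(r)=a$ and $\psi(h)=a^*$. By the extension property, we can extend $\psi$ injectively, one vertex at a time, with new values in $[q]\setminus\{a\}$, so that the following holds. For each pair $\{g,g'\}\ne\{r,h\}$, the weight $\omega(\psi(g),\psi(g'))$ is 1 if $(g,g')\in E(H^\circ)$ and 0 otherwise. In particular, $\psi(h')\in R_a$.

Consider the monomial $y_{\psi(h')}\prod_{g\ne r,h,h'}x_{\psi(g)}$. A nonzero contribution to it comes from a term $\tilde H$, a path starting at its root, and a bijection $\varphi:V(\tilde H)\to\psi(V(H))$. This bijection takes the path to $a,a^*,\psi(h')$, and all other edges to pairs of nonzero weight. Then $\psi^{-1}\varphi$ embeds $\tilde H$ in $H$, so $\tilde H=H$ by minimality. The coefficient of the monomial is therefore a positive multiple of $c_H$.

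For $Q_a$, argue in the same way with $H^\circ=H-(r,h)$ and $\psi(r)=a^*$.

For $P_a-P_b$, take $H^\circ=H$ and $\psi(r)=a^*$. Choose the other values of $\psi$ different from $a,b$ and non-adjacent to $b^*$. The monomial $\prod_{g\ne r}x_{\psi(g)}$ then occurs in $P_a$, as before. It does not occur in $P_b$, because the root of every graph in that sum has a neighbour. □

**Proof of Lemma 2.2.** Choose $b$ with $J^k<2^b\le2J^k$. Pick $v_1,\dots,v_J\in\mathbb F_2^b$ greedily, so that none is a sum of at most $k-1$ earlier ones. Any $k$ of these vectors are linearly independent. Hence any $k$ coordinates are jointly uniform on
$$C=\{(\langle w,v_1\rangle,\dots,\langle w,v_J\rangle):w\in\mathbb F_2^b\},$$
and so on each coset. The size of $C$ equals that of the span of the $v_j$, which lies between $J$ and $2^b$. □

**Proof of Lemma 2.3.** A *placement* assigns to each non-root vertex of $H$ a group or a special vertex. We count the homomorphisms with a given placement.

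Adjacency between ordinary vertices depends only on their classes. Adjacency between an ordinary and a special vertex depends only on the group and, under rule 4, on one coordinate of the label. So either the placement is impossible, or the vertices placed in groups can be mapped independently, each subject to prescribed values of at most $k$ coordinates. By Lemma 2.2, a vertex with $t$ consistently prescribed coordinates has exactly $2^{-t}K$ possible images, whatever the coset. An ordinary image of the root enters this count only through its group and label.

This argument applies to any choice of the lengths. □

**Proof of Lemma 2.4.** Terms with an isolated root contribute the same amount at all vertices, so we omit them. Let $z\in Z_a$. Only $o(n^\lambda)$ homomorphisms send a non-root vertex into $W$. Outside $W$, the vertex $z$ is adjacent to a proportion $\omega(a^*,i)$ of each group of $V_i$. Therefore
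$$f(z)=(P_a+o(1))M^\lambda,$$
which separates different sets $Z_a$.

Now let $z,z'\in Z_a$ and $\Delta=\ell(z')-\ell(z)>0$. Let $I$ be the set of vertices joined by rule 3 to $z'$ but not to $z$. It has $\Delta Ky_i$ vertices in $V_i$ for each $i\in R_a$. Let $Y$ be the union of the sets $Z_{a,j}^0\cup Z_{a,j}^1$ that contain $z$ or $z'$, with $Y=\varnothing$ if $a=0$. Then $|Y|\le4\Delta$. We compare the homomorphisms rooted at $z$ and at $z'$, in three classes.

*Some non-root vertex goes into $Y$.* There are $O(\Delta n^{\lambda-1})=o(\Delta Kn^{\lambda-1})$ of these.

*No non-root vertex goes into $Y$, and no neighbour of $r$ goes into $I$.* These are equally numerous for $z$ and $z'$. Indeed, in the count of Lemma 2.3, the root prescribes for each neighbour placed in $V_a$ one coordinate that no other vertex prescribes. This gives a factor $1/2$ in both cases, and all other conditions agree.

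*No non-root vertex goes into $Y$, and some neighbour $h$ of $r$ goes into $I$.* These exist only for $z'$. Up to $o(\Delta Kn^{\lambda-1})$ exceptions, the term has $\lambda$ non-root vertices and $h$ is the only one sent into $W$. Summing over $h$ and its image gives the expression defining $Q_a$.

Altogether,
$$f(z')-f(z)=(Q_a+o(1))\,\Delta KM^{\lambda-1}\ne0,$$
with the error term uniform in $z,z'$. □

**Proof of Lemma 2.5.** Let $g\subseteq V_a$. Suppose first that $\tau,\tau'$ differ only in coordinate $j$, with $\tau_j=0$. Both labels give the same degree, so star-like terms cancel exactly, by (1) and Lemma 2.3.

Let $E^*$ be the set of edges that disappear when every length in $Z_{a,j}^1$ is decreased by $u_j$. It has $m_ju_jKy_i$ edges ending in $V_i$ for each $i\in R_a$, and none ending in $V_a$. In $G_n-E^*$, the $i$-th vertices of $Z^0_{a,j}$ and $Z^1_{a,j}$ have the same neighbours outside $V_a$. Exchange these two blocks, and flip coordinate $j$ of all labels in $V_a$. This gives an isomorphism onto the same construction with other cosets. By Lemma 2.3, the homomorphisms avoiding $E^*$ are equally numerous at $(g,\tau)$ and $(g,\tau')$.

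Any other homomorphism sends an edge $(h,h')$ of $H-r$ to an edge of $E^*$, with $h$ sent into $Z^1_{a,j}$. Up to $o(|E^*|n^{\kappa-2})$ exceptions, $H$ has $\kappa$ non-root vertices and $h,h'$ are the only ones sent into $W$.

If $h$ is not adjacent to $r$, the number of such homomorphisms does not involve the label of the root. If $h$ is adjacent to $r$, there are none for $\tau$, while for $\tau'$ they give the corresponding summand of $T_a$. Using (2), we obtain
$$f(g,\tau')-f(g,\tau)=(T_a+o(1))\,m_ju_jKM^{\kappa-2}=(T_a+o(1))\,2.1^jK^2M^{\kappa-2},$$
uniformly in $g$, $j$ and $\tau$.

For arbitrary $\tau\ne\tau'$, change the differing coordinates one at a time. Since $T_a\ne0$ and $\sum_{i<j}2.1^i<2.1^j/1.1$, the change in the highest coordinate exceeds all the others together. Hence $f(g,\tau)\ne f(g,\tau')$. □

**Proof of Lemma 4.1.** We first record an estimate that is also used below. Suppose $D=\sum_UD_U$, where $U$ runs over the $m$-subsets of $V'$, each $D_U$ depends only on $G[U]$, and $|D_U|=O(b)$. Fix the values of any of the variables, and expand in the rest:
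$$D=\sum_E\hat D(E)\prod_{e\in E}(\xi_e-p).$$
The products are orthogonal. Let $v(E)$ be the number of vertices covered by $E$. Only sets $U$ containing these vertices contribute to $\hat D(E)$, so
$$\hat D(E)=O(bn^{m-v(E)}),\qquad\hat D(E)=0\ \text{ if }v(E)>m.\tag{4}$$

Given $S,T$, this applies with $m=k-1$ and $b=1$. The conditional variance of $D$ is therefore $O(\sum_{i\ge2}n^in^{2(k-1-i)})=O(n^{2k-4})$.

The conditional mean is $h(|S|)-h(|T|)$, where $h(t)$ is the expected number of copies containing $u$ but not $v$ when $|S|=t$. For $t\ge pn/2$ we have $h(t+1)-h(t)=\Omega(n^{k-2})$, by counting copies that use the new edge and have their other vertices in $S$. So if $|S|,|T|\ge pn/2$ differ by more than $\beta$, the event $D=0$ is negligible by (A).

The other conditions of balance fail with negligible probability, by Chernoff's inequality. Finally, $|S|$ and $|T|$ are independent binomial variables, so they differ by at most $\beta$ with probability $O(\beta n^{-1/2})$. □

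**Proof of Lemma 4.2.** If $F$ is a matching, then $s=2d$ and
$$D=\sum_{\mathcal M}\big(|S\setminus V(\mathcal M)|-|T\setminus V(\mathcal M)|\big),$$
summed over the $d$-edge matchings $\mathcal M$ of $G[V']$. Each summand is $O(\beta)$. Thus, for every $F$, estimate (4) holds with $m=s$ and $b=\beta$.

For $e\subseteq A$, put $\partial_eD=D(G+e)-D(G-e)$. We claim that its mean has absolute value $\Omega(n^{s-2})$, with a sign depending only on $F$.

If $F$ is a matching, the mean is $(|S|-2-|T|)\nu\le-2\nu$. Here $\nu=\Theta(n^{s-2})$ is the expected number of $(d-1)$-edge matchings in $G(n-5,p)$.

Otherwise, compare the copies through $e$ and $u$ with those through $e$ and $v$. Consider first the copies in which $u$, respectively $v$, is joined to neither end of $e$. Their expected numbers agree up to $o(n^{k-3})$, because $|S|\sim|T|\sim pn$. The remaining copies do not exist for $v$. For $u$ their expected number is $\Theta(n^{k-3})$, because $F$ contains $P_3$. This proves the claim.

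By (4),
$$\operatorname{Var}\partial_eD=O\Big(\beta^2\sum_{i\ge3}n^{i-2}n^{2(s-i)}\Big)=O(\beta^2n^{2s-5}).$$
By (A), for some $c>0$, with probability at least $1-\exp(-n^c)$ all the $\partial_eD$ with $e\subseteq A$ have that sign and absolute value at least $cn^{s-2}$. Call such a graph *good*.

Let $\rho=\binom{|A|}{2}=\Theta(n^2)$. Generate the pairs not inside $A$, and order the pairs inside $A$ uniformly at random. Let $G^{(i)}$ contain exactly the first $i$ of them. Then $G$ is distributed as $G^{(\iota)}$, where $\iota\sim\mathrm{Bin}(\rho,p)$ is independent.

The event $|\iota-p\rho|>n\log n$ is negligible. Each $i$ with $|i-p\rho|\le n\log n$ has $\mathbb P(\iota=i)\ge\exp(-O(\log^2n))$. So, outside a negligible event, $G^{(i)}$ is good for all these $i$. Then $D(G^{(i)})$ is monotone on this range, with steps of size at least $cn^{s-2}$. It lies in $[-R,R]$ for only $O(Rn^{2-s})$ of these indices, each of which has probability $O(1/n)$. □

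**Proof of Lemma 4.3.** In a copy of $F$ contributing to $w(Y)$, the vertex $u$ or $v$ plays the role of a vertex $r$ of minimum degree. The graph $F-r$ has an isolated vertex only if $r$ lies in a $K_2$-component, and then it has exactly one. So $w(Y)\ne0$ only in two cases.

- $|Y|=k-1$ and $Y\cong F-r$. The vertex $v$ has no neighbour in $A$ and contributes nothing, so $w(Y)>0$.
- $|Y|=k-2$ and $Y\cup K_2\cong F$. Then $w(Y)=|S|-(k-2)-|T|<0$.

Thus $w$ is not identically zero, and each nonzero value $w(Y)$ has sign $(-1)^{k-1-|Y|}$.

Let $\operatorname{bij}(\Lambda,Y)$ count the homomorphisms $\Lambda\to Y$ that are bijective on edges. Möbius inversion gives
$$|\operatorname{Aut}Y_0|\cdot\mathbf 1[Y\cong Y_0]=\sum_\pi\mu(\pi)\operatorname{bij}(Y_0/\pi,Y),$$
summed over the partitions that create neither loops nor parallel edges. Consequently
$$w(Y)=\sum_\Lambda\gamma(\Lambda)\operatorname{bij}(\Lambda,Y)$$
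for certain coefficients $\gamma(\Lambda)$. Every contribution to $\gamma(\Lambda)$ has sign $(-1)^{k-1-|\Lambda|}$. Hence $\gamma(\Lambda)\ne0$ for every such quotient $\Lambda$ of a graph $Y_0$ with $w(Y_0)\ne0$.

Gluing all components of $Y_0$ at one vertex gives a connected quotient with $d\ge2$ edges. So there are graphs with $\gamma\ne0$ and no $K_2$-component. Let $\Gamma$ be one with the most vertices. We evaluate $\sum_I(-1)^{|I|}\operatorname{bij}(\Lambda,\Gamma^I)$ for each $\Lambda$ with $\gamma(\Lambda)\ne0$, identifying $E(\Gamma^I)$ with $E(\Gamma)$.

Suppose $\Lambda$ has a $K_2$-component. For a fixed bijection of edge sets, the number of homomorphisms inducing it does not depend on whether the image of that component lies in $I$. The sum is therefore zero.

Suppose $\Lambda$ has no $K_2$-component. Then $\operatorname{bij}(\Lambda,\Gamma^I)=0$ for $I\ne\varnothing$, since the preimage of a $K_2$-component would be one. Also, $\operatorname{bij}(\Lambda,\Gamma)>0$ implies $|\Lambda|\ge|\Gamma|$, and so $\Lambda\cong\Gamma$ by maximality.

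It follows that $\sum_I(-1)^{|I|}w(\Gamma^I)=\gamma(\Gamma)|\operatorname{Aut}\Gamma|\ne0$. □

**Proof of Lemma 4.4.** Fix $X\subseteq A$ of size $N=\lfloor n^{2/3}\rfloor$, and condition on all pairs not inside $X$. Write
$$D=D_0+\sum_{e\subseteq X}a_e(\xi_e-p)+Q,$$
where $Q$ collects the terms of degree at least two in the expansion. By (4) with $m=s$ and $b=\beta$,
$$a_e=O(\beta n^{s-2}),\qquad\operatorname{Var}Q=O\Big(\beta^2\sum_{i\ge3}N^in^{2(s-i)}\Big)=O(\beta^2n^{2s-4}).$$
Sort the pairs inside $X$ by the value of $a_e$ into $O(N/\beta)=o(N)$ *bins* of width $\beta^2n^{s-2}/N$.

**1) Gadgets.** A *gadget* consists of pairs $e_1,\dots,e_d$ forming a copy of $\Gamma$, together with pairs $e_1',\dots,e_d'$. Each $e_i'$ lies in the bin of $e_i$ and shares no vertex with the other pairs of the gadget.

We find $\Omega(N^2)$ gadgets with no pair used twice. Suppose fewer than $cN^2$ pairs have been used, where $c=c(d)$ is small. The bins with at most $4dN$ unused pairs contain $o(N^2)$ unused pairs in total. By Turán's theorem, the unused pairs in the other bins contain $K_{2d}$, and hence a copy of $\Gamma$. Each $e_i'$ can then be chosen in turn, since the vertices already in the gadget meet fewer than $4dN$ pairs.

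**2) Anticoncentration.** Call a gadget *active* if $\xi_{e_i}+\xi_{e_i'}=1$ for all $i$. Gadgets are active independently with probability $(2p(1-p))^d$. So $\Omega(N^2)$ are active, outside a negligible event.

Let $\mathcal G$ record which gadgets are active, together with the values of all pairs outside active gadgets. Given $\mathcal G$, the signs $\sigma=\xi_{e_i}-\xi_{e_i'}$ in the active gadgets are independent and uniform. Moreover, $D$ is a multilinear polynomial of degree at most $d$ in these signs.

The product of the $d$ signs of one gadget can arise only from monomials of $D$ consisting of one of $e_i,e_i'$ for each $i$. Its coefficient is therefore $2^{-d}\sum_I(-1)^{|I|}w(\Gamma^I)$, which is nonzero by Lemma 4.3. By (B), whenever $\Omega(N^2)$ gadgets are active,
$$\mathbb P'(D=0\mid\mathcal G)\le N^{-1+o(1)}.\tag{5}$$

**3) Resampling.** Obtain $G^*$ from $G$ by resampling the signs. The two graphs have the same distribution and are independent given $\mathcal G$.

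By (A), $|Q(G)|$ and $|Q(G^*)|$ are at most $\beta^2n^{s-2}$ outside a negligible event. Given $\mathcal G$, the difference of the linear parts is a sum of at most $N^2$ independent symmetric variables, each bounded by the width of a bin. By Hoeffding's inequality, it is at most $\beta^3n^{s-2}$ in absolute value outside a negligible event.

Thus $|D(G)-D(G^*)|\le\beta^4n^{s-2}$ outside a negligible event, and
$$\mathbb P'(D=0)\le\mathbb P'\big(D(G)=0,\ |D(G^*)|\le\beta^4n^{s-2}\big)+n^{-\omega(1)}.$$
Conditional independence and (5) complete the proof. □

**Proof of Lemma 4.5.** Fix a set $X$ of $N=\lceil n^{3/4}\rceil$ vertices, and expose all pairs not inside $X$. For $u\notin X$ the degree is now known, and
$$g(u)=\mu_u+\sum_{e\subseteq X}b_{u,e}(\xi_e-p).$$
Here $\mu_u$ is the conditional mean. For $e=(x,y)$, the coefficient $b_{u,e}$ is $\xi_{(u,x)}\xi_{(u,y)}$ if $g=g_1$, and $\xi_{(u,x)}+\xi_{(u,y)}$ if $g=g_2$.

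Given the neighbourhood of $u$, the quantity $\mu_u$ is linear in the other exposed pairs, with bounded coefficients. Its mean depends only on $\deg u$. So by Hoeffding's inequality, the following hold with probability tending to 1:

- every $u\notin X$ has $|\deg u-pn|\le n^{0.51}$;
- every $\mu_u$ is within $n^{1.01}$ of a number determined by $\deg u$;
- for any four vertices outside $X$, each of the 16 adjacency patterns occurs on $X$ with its expected frequency, up to a uniform $o(1)$.

Fix such an outcome. Sort the vertices outside $X$ by their degree and by the interval of length $n^{0.7}$ containing $\mu_u$. There are $O(n^{0.82})$ classes. Hence we find at least $n/3$ disjoint pairs $u_i,v_i$ with equal degrees and $|\mu_{u_i}-\mu_{v_i}|\le n^{0.7}=o(N)$.

Put $D_i=g(u_i)-g(v_i)$ and $\alpha_{i,e}=b_{u_i,e}-b_{v_i,e}$. For $i\ne j$, the empirical distribution of $(\alpha_{i,e},\alpha_{j,e})$ over $e\subseteq X$ tends to that of two independent copies of a bounded symmetric integer variable. This variable takes each of the values 0 and 1 with positive probability.

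By the central limit theorem, $(D_i,D_j)/N$ tends to a pair of independent centred normal variables with a fixed variance $\sigma^2>0$. A positive proportion of the coefficient vectors equal $(1,0)$, and a positive proportion equal $(0,1)$. So on $[-\pi,\pi]^2$ the characteristic function of the integer vector $(D_i,D_j)$ is bounded in modulus by $\exp(-cN^2(\theta_1^2+\theta_2^2))$. Fourier inversion and dominated convergence give, uniformly in $i\ne j$,
$$\mathbb P(D_i=0)=\frac{1+o(1)}{\sqrt{2\pi}\,\sigma N},\qquad\mathbb P(D_i=D_j=0)=\frac{1+o(1)}{2\pi\sigma^2N^2}.$$

The number of indices with $D_i=0$ thus has mean $\Theta(n^{1/4})$ and variance $o(n^{1/2})$. By Chebyshev's inequality, it is positive with probability tending to 1. □
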